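\documentclass[12pt,reqno]{article}

\title{A Random Map Is Close to Its Own Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\note}{{\noindent\bf Note.\ }}

\begin{document}

\maketitle

\begin{abstract}
We prove a Poincar\'e inequality for the duality of maps. If $M$ is a uniform
map of a given size and genus, then for any graph parameter $f$ the mean
square of $f(M)-f(M^*)$ is controlled by the sum of the squared effects of
single edges on $f$. The proof deforms $M$ into $M^*$ by local moves, through
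maps that are all exactly uniform.

As a consequence, distances in a uniform planar map with $n$ edges and in its
dual typically differ by $O(n^{1/8})$, and in any fixed genus they differ by
at most $n^{1/8+o(1)}$ for all pairs at once. The previous bound, in the
planar case, was $o(n^{1/4})$. We also show that effective resistances in a
uniform planar map and in its dual are asymptotically equal, and we compare
random-cluster connectivities on the two graphs.
\end{abstract}


\section{Introduction} \label{sec:intro}

Exchanging vertices and faces is a bijection on maps with $n$ edges, so a
uniform map $M$ has the same law as its dual $M^*$. This says nothing about
whether a given sample resembles its own dual. A fair coin toss between the
triangular and the hexagonal lattice is also self-dual in law, and there
large scale resistances in the graph and in its dual always differ by a
factor of 3.

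For the graph metric a first order answer is known. Le Gall \cite{LG} and
Miermont \cite{Mie} proved that random quadrangulations, scaled by
$n^{-1/4}$, converge to the Brownian map, and Bettinelli, Jacob and Miermont
\cite{BJM} did the same for uniform planar maps. Curien and Le Gall
\cite{CLG} showed that distances in a uniform triangulation and in its dual
are asymptotically proportional. Leh\'ericy \cite{Leh} proved that a uniform
planar map is asymptotically isometric to the quadrangulation associated with
it by Tutte's bijection. Since $M$ and $M^*$ have the same quadrangulation,
their distances differ by $o(n^{1/4})$.

These comparisons rest on subadditivity, and they leave two problems open.
The first is the size of the error. A distance $d$ is accumulated in $d$
small random steps, so one expects an error of order $\sqrt d$, which is
$n^{1/8}$ for typical points. The second is whether $M$ and $M^*$ also agree
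for quantities that are not given by shortest paths, such as effective
resistances or correlations of a spin system.

\medskip

We prove the square root bound, and answer the second question for
resistances. Both results come from one inequality, which applies to every
graph parameter and uses no scaling limit. It is proved by dualizing the map
gradually. We view the map as a gluing of squares, cut it along some of the
seams, turn each of the resulting boundaries by one notch, and glue again.
With a suitable naming of corners, cutting every seam returns $M$ and cutting
none returns $M^*$.

Several ingredients have earlier counterparts. The invariance of a uniform
map under turning the boundary of a hole is part of the spatial Markov
property behind the peeling process of Angel \cite{Ang}, and we use it in the
edge by edge form due to Budd \cite{Budd}. Chmutov's partial duality
\cite{Chm} also interpolates between a map and its dual, but it changes the
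genus, which our interpolation does not. A single step of ours is a very
short slit-slide-sew operation in the sense of Bettinelli \cite{Bet2}.
Sequences of local exchanges whose net effect is a shift along a boundary are
familiar from chiral Floquet systems \cite{RLBL,Po}. Bounding a
non-reversible generator by splitting it into cycles is the usual route to a
sector condition \cite{Var}, and bounding influences by the length of a
geodesic goes back to Kesten \cite{Kes}.

\medskip

Section~\ref{sec:twist} constructs the interpolation, and
Section~\ref{sec:ineq} derives the inequality from it.
Section~\ref{sec:degrees} contains a lemma that controls large degrees.
Distances, resistances and the random-cluster model are treated in
Sections~\ref{sec:dist}, \ref{sec:res} and \ref{sec:FK}.

Throughout, $c$ and $C$ are positive constants that do not depend on $n$.
They may depend on the genus and on other fixed parameters, and may change
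from line to line. Permutations are composed from right to left, and the
transposition $(a\ a)$ is the identity.


\subsection{Main Results}

Fix $g\ge0$. All maps are drawn on the closed orientable surface of genus
$g$, and may have loops and multiple edges. Let $\M_n$ be the set of maps
with $n$ edges, together with an ordered pair of distinct edges that are
marked and oriented. The tails of the marked edges are called $x$ and $y$. In
the dual we mark the two dual edges, oriented so that their tails $x^*$ and
$y^*$ are the faces to the right of the marked edges. Let $M_n$ be uniform in
$\M_n$.

\begin{thm} \label{thm:dist}
Let $d$ be the distance from $x$ to $y$ in $M_n$, and $d^*$ the distance from
$x^*$ to $y^*$ in $M_n^*$. Then
\[
\E\big(\sqrt d-\sqrt{d^*}\big)^2 \le C .
\]
\end{thm}

For planar maps $n^{-1/4}d$ is tight \cite{BJM}, and so $n^{-1/8}(d-d^*)$ is
tight. At the price of a logarithmic factor the bound holds everywhere in the
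map and on all scales.

\begin{thm} \label{thm:uniform}
For every $A>0$ and all large $n$, the following has probability at least
$1-n^{-A}$. For any two oriented edges of $M_n$, the distance $d$ between
their tails and the dual distance $d^*$ between the faces on their right
satisfy
\[
|d-d^*| \le \sqrt{d+d^*}\,\log^4 n .
\]
\end{thm}

In every fixed genus the associated quadrangulation has diameter
$O(n^{1/4})$ in probability \cite{Bet1}, and all degrees are $O(\log n)$.
Thus with probability tending to 1 the Gromov--Hausdorff distance between
$M_n$ and $M_n^*$ is at most $n^{1/8+o(1)}$. We expect the exponent $1/8$ to
be the true one, but we do not prove a matching lower bound.

\begin{thm} \label{thm:res}
Give all edges unit conductance. Let $R$ be the effective resistance between
$x$ and $y$ in $M_n$, and $R^*$ that between $x^*$ and $y^*$ in $M_n^*$. Then
\[
\E\big(\sqrt R-\sqrt{R^*}\big)^2 \le C .
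\]
For planar maps, $R/R^*\to1$ in probability.
\end{thm}

In a planar map, $R$ is the extremal length of the paths from $x$ to $y$, and
$1/R^*$ is the extremal length of the cycles separating $x^*$ from $y^*$. So
these two families of curves in the same graph have asymptotically reciprocal
extremal lengths, as they do in an annulus in the complex plane.

Next, fix $q\ge1$, and let $\phi_{M,\beta}$ be the random-cluster measure,
which gives a set $\omega$ of edges with $k(\omega)$ clusters a probability
proportional to $e^{\beta|\omega|}q^{k(\omega)}$. Put
$b_\beta(M)=-\log\phi_{M,\beta}(x\leftrightarrow y)$.

\begin{thm} \label{thm:FK}
For every compact interval $I$,
\[
\int_I \E\Big(\sqrt{b_\beta(M_n)}-\sqrt{b_\beta(M_n^*)}\Big)^2 d\beta
   \le C\log^2 n .
\]
\end{thm}

For planar maps this compares, on one sample of the map, connections at
$\beta$ with dual connections at the dual parameter.

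\medskip

We now state the inequality. Here we allow any number $k\ge1$ of marked
oriented edges, and $M_n$ is uniform among maps with $k$ marks. A {\em graph
parameter} is a real function of connected multigraphs with $k$ marked
oriented edges that is invariant under isomorphism. An edge of a map is {\em
regular} if it is unmarked, has two distinct endpoints, and lies on two
distinct faces. Deleting or contracting a regular edge $e$ gives maps
$M\setminus e$ and $M/e$ of the same genus, and we write
\[
D_ef(M) = f(M\setminus e)-f(M/e) .
\]
Let $m_n$ be the number of rooted maps of genus $g$ with $n$ edges.

\begin{thm} \label{thm:main}
For every $g$, every $n\ge\max(k,2g)$ and every graph parameter $f$,
\[
\E\big(f(M_n)-f(M_n^*)\big)^2 \le
\frac{16\,n}{n+1-k}\cdot\frac{m_{n+1}}{m_n}\;
\E\sum_{e\ \mathrm{regular}} \big(D_ef(M_{n+1})\big)^2 .
\]
\end{thm}

For planar maps with $k\le n/2$ the constant is at most $384$.

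\medskip

\note No such bound holds for the variance of $f$. For the distance between
two marks of a planar map the variance is at least of order $n^{1/2}$, while
a geodesic has only about $n^{1/4}$ edges. The dual is much closer to $M$
than an independent copy is.


\subsection{Further Background}

\subsubsection{Counting Maps}

For $g=0$, Tutte \cite{Tut} found that $m_n=2\cdot3^n(2n)!/(n!(n+2)!)$, so
$m_{n+1}<12m_n$. In any fixed genus,
$m_n\sim t_g\,n^{5(g-1)/2}12^n$ with $t_g>0$ \cite{BC}. Since
$|\M_n|=(2n-2)m_n$, for all large $n$
\begin{equation} \label{eq:ratio}
|\M_n| \le |\M_{n+1}| \le 13\,|\M_n| .
\end{equation}
From Section~\ref{sec:degrees} onwards we assume that $n$ is this large.

\subsubsection{Maps as Gluings of Squares}

Take $n$ squares. Their {\em sides} are the elements $(i,a)$ of
$\{1,\dots,n\}\times\Z_4$, numbered counterclockwise, and a side is even or
odd according to $a$. Let $\rho(i,a)=(i,a+1)$. A {\em gluing} is an
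involution $\mu$ that exchanges even sides with odd sides. Its $2n$ pairs are
called {\em seams}. The gluing is {\em connected} if $\rho$ and $\mu$ act
transitively.

Name each corner of a square by the side that starts there. Gluing the
squares into an oriented surface identifies the corner $s$ with the corner
$\rho\mu s$. The vertices of the resulting quadrangulation are therefore the
cycles of $\rho\mu$, which we call {\em nodes}. All sides in a node have the
same parity. The two {\em endpoints} of a seam $\{s,t\}$ are the node of $s$
and the node of $t$.

Draw in square $i$ an edge from the corner $(i,0)$ to the corner $(i,2)$.
This gives a map whose vertices are the even nodes and whose faces correspond
to the odd nodes, and the degree of each is the length of the cycle. Let
$\Omega=\Omega_n$ be the set of connected gluings with $n+2-2g$ nodes. The
following is Tutte's bijection, with labels.

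\begin{fact} \label{fact:tutte}
The above is a bijection from $\Omega_n$ to maps of genus $g$ with $n$
numbered and oriented edges. In particular $|\Omega_n|=2^{n-1}(n-1)!\,m_n$.
The dual map corresponds to $\mu^*=\rho^{-1}\mu\rho$.
\end{fact}

We mark the edges $1,\dots,k$, so that a uniform $\mu\in\Omega$ gives $M_n$,
and we regard a graph parameter as a function on $\Omega$. Observe that
$f(\mu)$ depends only on the partition of the sides into nodes.


\section{Twisting} \label{sec:twist}

Let $B$ be a set of disjoint pairs, each made of an even and an odd side. We
consider gluings $\mu\supset B$, meaning those that have all pairs of $B$ as
seams. Sides not covered by $B$, and seams not in $B$, are called {\em free}.
Let $U$ be the set of free sides.

Let $\iota$ be the involution that exchanges the two sides in each pair of
$B$ and fixes $U$. Define $\nu=\nu_B$ on $U$ as the first return map of
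$\rho\iota$ to $U$, and let $\nu$ fix all other sides. If the squares are
glued along $B$ only, then $\nu s$ is the side after $s$ on the boundary.
Since $\rho\iota$ changes the parity of free sides and keeps the parity of
the others, $\nu$ changes the parity of every free side.

\begin{defn}
The {\em twist} of a gluing $\mu\supset B$ is
\[
T_B\mu=\theta\mu\theta^{-1}, \qquad\text{where }\theta=\rho^{-1}\nu_B .
\]
\end{defn}

The permutation $\theta$ keeps the parity of both sides of a free seam and
changes the parity of both sides of a seam in $B$, so $T_B\mu$ is a gluing.
If $B$ is empty then $\nu=\rho$ and $T_B\mu=\mu$. If $B$ contains all the
seams then $\nu$ is the identity and $T_B\mu=\mu^*$.

\begin{lemma} \label{lem:twist}
For a gluing $\mu\supset B$, we have $T_B\mu\in\Omega$ if and only if
$\mu\in\Omega$.
\end{lemma}

\begin{proof}
Conjugation by $\rho$ preserves $\Omega$, so we compare $\mu$ with
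$\mu'=\nu\mu\nu^{-1}$, which also contains $B$. The nodes that avoid $U$ are
determined by $B$. The first return map of $\rho\mu$ to $U$ is $\nu\mu$, so
the remaining nodes of $\mu$ correspond to the cycles of $\nu\mu$ on $U$. As
$\nu\mu'=\nu(\nu\mu)\nu^{-1}$, the two gluings have equally many nodes.

Each orbit of the group generated by $\rho$ and $\iota$ is preserved by
$\nu$. Hence a free seam $\{s,t\}$ of $\mu$ and the seam $\{\nu s,\nu t\}$ of
$\mu'$ join the same orbits, and $\mu'$ is connected exactly when $\mu$ is.
\end{proof}

We next examine the effect of adding one seam to $B$. Fix $B$ and a free side
$s$, and put $p=\nu^{-1}s$. For $\mu\supset B$ define the {\em slide}
\[
\Phi_s\mu=\tau\mu\tau, \qquad\text{where } t=\mu s
\text{ and } \tau=(s\ \ \nu^{-1}t)\,(t\ \ p) .
\]
The sides $s$ and $\nu^{-1}t$ have one parity, and $t$ and $p$ have the
other. All four are free, so $\Phi_s\mu$ is again a gluing containing $B$.

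\begin{lemma} \label{lem:step}
Let $B'$ be $B$ with the seam $\{s,\mu s\}$ added. Then
$T_{B'}\mu=T_B\Phi_s\mu$.
\end{lemma}

\begin{proof}
Write $\nu'=\nu_{B'}$ and $U'=U\setminus\{s,t\}$. On $U'$, the map $\nu'$ is
the first return map of $\nu\circ(s\ t)$. So $\nu'z=\nu z$ for $z\in U'$
other than $p$ and $\nu^{-1}t$. If $p\in U'$, that is if $p\ne t$, then the
orbit of $p$ continues with $s$ and then $\nu t\in U'$, so $\nu'p=\nu t$. In
the same way, if $\nu^{-1}t\in U'$ then $\nu'$ sends it to $\nu s$. Thus
$\nu'=\nu\tau$ on $U'$. Moreover $\nu\tau$ exchanges $s$ and $t$, which
$\nu'$ fixes. Therefore $\nu'=\nu\tau\,(s\ t)$. Since $(s\ t)$ commutes with
$\mu$, we get $\nu'\mu\nu'^{-1}=\nu(\tau\mu\tau)\nu^{-1}$.
\end{proof}

The essential property of the slide is that its orbits are local. Every
gluing $\mu\supset B$ can be written in exactly one way as
\[
\mu=W^t:=(t\ p)\,W\,(t\ p) ,
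\]
where $W\supset B$ is a gluing in which $\{s,p\}$ is a seam, and $t$ is a
free side with the parity of $p$. Indeed $t$ must be $\mu s$, and this
determines $W$. The gluing $W$ need not belong to $\Omega$.

\begin{lemma} \label{lem:orbit}
We have $\Phi_sW^t=W^{t'}$ with $t'=W\nu^{-1}t$. Consequently $\Phi_s$
permutes the gluings in $\Omega$ that contain $B$, and each orbit has the
form $\{W^t: t\in Z\}$, where $Z$ is the set of free sides in one node of
$W$.
\end{lemma}

\begin{proof}
Put $r=\nu^{-1}t$, so $\Phi_sW^t=(s\ r)W(s\ r)$. Since $W$ exchanges $s$ with
$p$ and $r$ with $t'$, both this and $(t'\ p)W(t'\ p)$ are equal to
$(s\ r)(t'\ p)W$. The map $t\mapsto t'$ is the inverse of $\nu W$, which is
the first return map of $\rho W$ to $U$. This gives the form of the orbits.
By Lemmas~\ref{lem:twist} and \ref{lem:step}, $\Phi_s$ preserves $\Omega$.
\end{proof}

Let $N=2n$. For $0\le j<N$ let $X_j$ be the set of triples $(\mu,B,s)$, where
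$\mu\in\Omega$, $B$ is a set of $j$ seams of $\mu$, and $s$ is a free side.
We divide $X_j$ into {\em orbits}, namely those of the permutation
$(\mu,B,s)\mapsto(\Phi_s\mu,B,s)$.

\begin{lemma} \label{lem:symmetry}
The map $(\mu,B,s)\mapsto(T_B\mu,\rho^{-1}B,\theta s)$ is a bijection of
$X_j$ that takes orbits to orbits.
\end{lemma}

\begin{proof}
We have $\theta B=\rho^{-1}B$, so by Lemma~\ref{lem:twist} the image lies in
$X_j$. The image determines $B$, hence $\theta$, hence $\mu$ and $s$. Also
$\nu_{\theta B}=\rho^{-1}\nu_B\rho=\theta\nu_B\theta^{-1}$. The slide is
defined in terms of $\mu$, $\nu$ and $s$ alone, so it commutes with renaming
the sides by $\theta$.
\end{proof}

Now take $\mu$ uniform in $\Omega$, list its seams in uniformly random order,
and let $B_j$ consist of the first $j$ of them. The gluings
\[
\mu_j=T_{B_j}\mu , \qquad 0\le j\le N ,
\]
lead from $\mu_0=\mu$ to $\mu_N=\mu^*$. If $s$ is a uniformly chosen side of
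seam number $j+1$, then $(\mu,B_j,s)$ is uniform in $X_j$. So each $\mu_j$ is
uniform by Lemma~\ref{lem:symmetry}, and Lemma~\ref{lem:step} gives
\begin{equation} \label{eq:law}
(\mu,\mu_j,\mu_{j+1}) \overset{\text{law}}{=}
(\mu,\,T_B\mu,\,T_B\Phi_s\mu), \qquad (\mu,B,s)\text{ uniform in }X_j .
\end{equation}


\section{The Duality Inequality} \label{sec:ineq}

If $a$ and $c$ are distinct seams of $\mu$, there is one other way to pair
their four sides, even with odd. We call the resulting gluing $\mu^{ac}$ a
{\em switch} of $\mu$.

\begin{lemma} \label{lem:switch}
Let $\mu\in\Omega$. In passing to $\mu^{ac}$, a common endpoint of $a$ and
$c$ is split in two, and distinct endpoints of the same parity are merged.
We have $\mu^{ac}\in\Omega$ if and only if $a$ and $c$ have exactly one
common endpoint.
\end{lemma}

\begin{proof}
Let $a=\{s,t\}$ and $c=\{s',t'\}$ with $s,s'$ even. Then
$\rho\mu^{ac}=\rho\mu\,(s\ s')(t\ t')$, which gives the first claim. The
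number of nodes is unchanged exactly when there is one split and one merger.
In that case the merger puts all four sides in one component of $\mu^{ac}$,
so $\mu^{ac}$ is connected.
\end{proof}

Fix a graph parameter $f$. Put
$\delta(\mu;a,c)=(f(\mu^{ac})-f(\mu))^2$ if $a\ne c$ and
$\mu^{ac}\in\Omega$, and $\delta(\mu;a,c)=0$ otherwise. Let $\Gamma(\mu)$ be
the sum of $\delta(\mu;a,c)$ over unordered pairs of seams.

\begin{prop} \label{prop:switch}
For $\mu$ uniform in $\Omega$, $\E(f(\mu^*)-f(\mu))^2\le8\,\E\Gamma(\mu)$.
\end{prop}

We first bound the variation of $f$ on an orbit. For a triple $(\mu,B,s)$,
let $\Gamma_s(\mu,B)$ be the sum of $\delta(\mu;a,c)$ over all free seams
$c$, where $a$ is the seam containing $s$.

\begin{lemma} \label{lem:variance}
Let $O$ be an orbit with data $B$ and $s$, let $p=\nu^{-1}s$, and let
$\bar f$ be the mean of $f$ on $O$. Then
\[
\sum_{\mu\in O}(f(\mu)-\bar f)^2 \le
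\sum_{\mu\in O}\big(\Gamma_s(\mu,B)+\Gamma_p(\mu,B)\big) .
\]
\end{lemma}

\begin{proof}
Write $O=\{W^t:t\in Z\}$. For $\mu=W^t$ let $a$ and $b$ be the seams
containing $s$ and $p$. Either $t=p$ and $\mu=W$, or else $a\ne b$ and
$W=\mu^{ab}$. The seams $a$ and $b$ have the node of $s$ as a common
endpoint, because $\nu\mu$ sends $\mu p$ to $s$.

Suppose first that $W\in\Omega$. Then
$(f(\mu)-f(W))^2\le\Gamma_s(\mu,B)$ for every $\mu\in O$, and replacing
$f(W)$ by $\bar f$ can only decrease the sum of these squares.

Suppose now that $W\notin\Omega$. Then $p\notin Z$. By
Lemma~\ref{lem:switch}, for every $\mu\in O$ the seams $a$ and $b$ share both
endpoints, and each node of $W$ is contained in a node of $\mu$. Take
distinct $t,t'\in Z$. The gluings $\mu=W^t$ and $\mu'=W^{t'}$ differ in three
free seams:
\[
\begin{array}{llll}
\mu:  & a=\{s,t\},   & b=\{p,Wt\},   & c=\{t',Wt'\}, \\
\mu': & a'=\{s,t'\}, & b'=\{p,Wt'\}, & c'=\{t,Wt\} .
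\end{array}
\]
One checks directly that $\mu^{ac}=(\mu')^{b'c'}$. Since $t$ and $t'$ lie in
one node of $\mu$, the seams $a$ and $c$ have a common endpoint. If they have
only one, then $\mu^{ac}\in\Omega$, and so
\begin{equation} \label{eq:two}
(f(\mu)-f(\mu'))^2 \le 2\delta(\mu;a,c)+2\delta(\mu';b',c') .
\end{equation}
If they have two, then $a$, $b$ and $c$ all have the same endpoints. In this
case $\rho\mu'$ is $\rho\mu$ composed with a permutation that preserves each
node of $\mu$, so the nodes of $\mu'$ refine those of $\mu$. The two gluings
have equally many nodes, so the partitions coincide and $f(\mu)=f(\mu')$.
Thus (\ref{eq:two}) holds in both cases.

The left side of the lemma is $1/(2|O|)$ times the sum of
$(f(\mu)-f(\mu'))^2$ over ordered pairs. For fixed $\mu$ the seam $c$
determines $\mu'$, and for fixed $\mu'$ the seam $c'$ determines $\mu$.
Summing (\ref{eq:two}) completes the proof.
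\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
For $(\mu,B,s)$ uniform in $X_j$, let $V_j=\E(f(\mu)-\bar f)^2$, where
$\bar f$ is the mean of $f$ on the orbit of the triple. Given $\mu$ and $B$,
both $s$ and $\nu^{-1}s$ are uniform free sides. Given $\mu$ and distinct
seams $a,c$, the probability that $s\in a$ and $c$ is free equals
$\frac1N\cdot\frac{N-j-1}{N-1}$. By Lemma~\ref{lem:variance},
\[
V_j \le \frac{4(N-j-1)}{N(N-1)}\,\E\Gamma(\mu) ,
\qquad\text{so}\qquad \sum_{j<N}V_j\le2\,\E\Gamma(\mu) .
\]

On an orbit $O$ put $F=f\circ T_B$, and let $\bar F$ be its mean. Since
$\Phi_s$ permutes $O$,
\[
\sum_O f\cdot(F\circ\Phi_s-F) =
\sum_O (f-\bar f)\cdot\big((F-\bar F)\circ\Phi_s-(F-\bar F)\big) ,
\]
and the absolute value of this is at most
$\sum_O(f-\bar f)^2+\sum_O(F-\bar F)^2$. Sum over the orbits and divide by
$|X_j|$. The first sum gives $V_j$, and by Lemma~\ref{lem:symmetry} so does
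the second. In view of (\ref{eq:law}),
\[
\big|\E\, f(\mu)\big(f(\mu_{j+1})-f(\mu_j)\big)\big| \le 2V_j .
\]
Finally, $\mu$ and $\mu^*$ have the same law, so
\[
\E(f(\mu^*)-f(\mu))^2 = -2\,\E\, f(\mu)\big(f(\mu_N)-f(\mu_0)\big)
   \le 4\sum_{j<N}V_j . \qedhere
\]
\end{proof}

It remains to recognize a switch as the difference between deleting and
contracting one extra edge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If two gluings in $\Omega$ differ by a switch, the common endpoint is even in
one of them and odd in the other. Hence $\sum_\Omega\Gamma$ equals the sum of
$\delta(\mu;a,c)$ over $\mu\in\Omega$ and ordered pairs $(a,c)$ whose only
common endpoint is even.

Take such a pair, $a=\{s,t\}$ and $c=\{s',t'\}$ with $s,s'$ even. Add a
square numbered $n+1$, with sides $z_0,z_1,z_2,z_3$, and replace $a$ and $c$
by
\[
\{t,z_0\},\quad \{s,z_1\},\quad \{t',z_2\},\quad \{s',z_3\} .
\]
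The new gluing $\mu^+$ is connected and determines $(\mu,a,c)$. Under
$\rho\mu^+$,
\[
s\mapsto z_2\mapsto\rho t',\quad s'\mapsto z_0\mapsto\rho t,\quad
t\mapsto z_1\mapsto\rho s,\quad t'\mapsto z_3\mapsto\rho s' .
\]
So after erasing the $z_i$, the even nodes of $\mu^+$ are those of
$\mu^{ac}$, and its odd nodes are those of $\mu$. In particular $\mu^+$ has
one node more than $\mu$, and lies in $\Omega_{n+1}$. The sides $z_0,z_2$ are
in different nodes, as are $z_1,z_3$, so the new edge is regular. Deleting it
gives the graph of $\mu^{ac}$, and contracting it gives the graph of $\mu$.
Therefore
\[
\sum_{\mu\in\Omega_n}\Gamma(\mu) \le
\sum_{\substack{\mu^+\in\Omega_{n+1}\\ n+1\text{ regular}}}
   \big(D_{n+1}f(\mu^+)\big)^2
= \frac{|\Omega_{n+1}|}{n+1-k}\;
  \E\sum_{e\text{ regular}}\big(D_ef(M_{n+1})\big)^2 ,
\]
by the symmetry among unmarked edges. Fact~\ref{fact:tutte} gives
$|\Omega_{n+1}|/|\Omega_n|=2n\,m_{n+1}/m_n$, and
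Proposition~\ref{prop:switch} concludes the proof.
\end{proof}


\section{Large Degrees} \label{sec:degrees}

The effect of an edge is usually bounded in terms of nearby degrees. We need
to know that large degrees are rare also at the places that matter for $f$,
such as along a geodesic.

Let $z$ be a face of degree $l$, and put $j=\lfloor l/100\rfloor$. Choose a
starting corner of $z$ and integers $l_1,\dots,l_j\in[1,26]$. Beginning at
that corner, draw inside $z$ a chain of $j$ new edges, the $i$th of which
cuts off the next $l_i$ boundary edges. We call the resulting map a {\em
trimming} of $z$. The face is divided into $j+1$ {\em parts}: $j$ faces of
degree at most 27, and a central face of degree at most $l$ adjacent to all
of them.

A trimming of a vertex is the dual operation. Here $j$ consecutive groups of
$l_1,\dots,l_j$ half-edges are moved to $j$ new vertices, each joined to the
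old vertex by a new edge. The parts are these $j+1$ vertices.

\begin{lemma} \label{lem:trim}
Let $w(M,z)$ and $w'(M,z)$ be nonnegative functions of a marked map and one
of its faces, with $\sum_zw'(M,z)\le1$ for every $M$. Suppose that for each
$M\in\M_n$ and each face $z$ there is a starting corner for which every
trimming $M'$ satisfies
\[
w(M,z)\le\sum_{z'\text{ a part of }z}w'(M',z') .
\]
Then for every $l$,
\[
\E\sum_{z:\,\deg z=l}w(M_n,z) \le 28\,l\;2^{-\lfloor l/100\rfloor} .
\]
The same holds with vertices in place of faces.
\end{lemma}

\begin{proof}
Sum the hypothesis over $M\in\M_n$, over $z$ of degree $l$, and over the
$26^j$ trimmings. A given pair $(M',z')$ arises at most $28l$ times. Indeed,
the central part is either $z'$ or one of at most 27 neighbours of $z'$. The
new edges are consecutive around the central part, so there are at most $l$
choices for them, and they determine $M$, $z$ and $l_1,\dots,l_j$. Using
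(\ref{eq:ratio}),
\[
26^j\sum_{M\in\M_n}\sum_{\deg z=l}w(M,z) \le 28\,l\,|\M_{n+j}|
   \le 28\,l\,13^j|\M_n| . \qedhere
\]
\end{proof}

Let $\Delta(M)$ be the largest degree of a vertex or a face of $M$.

\begin{coro} \label{cor:degree}
For all $l$, $\P(\Delta(M_n)\ge l)\le Cne^{-cl}$.
\end{coro}

\begin{proof}
A trimming of a map in $\M_n$ has at most $3n$ faces and at most $3n$
vertices. Apply Lemma~\ref{lem:trim} with $w=1/(3n)$ and $w'$ the uniform
distribution.
\end{proof}


\section{Distances} \label{sec:dist}

Write $d(M)$ for the distance from $x$ to $y$. A geodesic always means a
shortest path from $x$ to $y$, and we fix one geodesic $\gamma(M)$ in every
marked map.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
We apply Theorem~\ref{thm:main} to $f=\sqrt d$. It is enough to show that for
$M=M_{n+1}$ the sums over regular edges
\[
S_1=\sum_e\big(f(M\setminus e)-f(M)\big)^2 , \qquad
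S_2=\sum_e\big(f(M)-f(M/e)\big)^2
\]
have bounded expectations.

Deleting $e$ changes the distance only if $e$ lies on every geodesic. If $z$
is a face at $e$, then the rest of the boundary of $z$ joins the ends of $e$,
so the term of $e$ in $S_1$ is at most $(\deg z)^2/d(M)$. Let
$w(M,z)=1/(2d(M))$ if some edge of $z$ lies on every geodesic, and
$w(M,z)=0$ otherwise. Then
\[
S_1\le2\sum_z(\deg z)^3\,w(M,z) .
\]
Let $w'(M,z)=1/(2d(M))$ if $z$ has an edge on $\gamma(M)$, and $w'(M,z)=0$
otherwise. Suppose $w(M,z)>0$, and let $M'$ be any trimming of $z$. Then
$1\le d(M')\le d(M)$. Either $\gamma(M')$ uses a new edge, or it is a
geodesic of $M$ and uses an edge of $z$. In both cases some part of $z$ has
an edge on $\gamma(M')$. So Lemma~\ref{lem:trim} applies, and $\E S_1\le C$.

Contracting $e$ lowers the distance by at most 1. If it does lower it, then
the merged vertex $z$ lies on every geodesic of $M/e$, and the term of $e$ in
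$S_2$ is at most $1/(d(M/e)+1)$. For a vertex $z$, now let
$w(M,z)=1/(d(M)+1)$ if $z$ lies on every geodesic, and $w(M,z)=0$ otherwise.
A vertex can be expanded to an edge in at most $(\deg z)^2$ ways, so by
(\ref{eq:ratio})
\[
\E S_2\le\E\sum_z(\deg z)^2\,w(M_n,z) .
\]
Let $w'$ be the uniform distribution on the vertices of $\gamma$. Suppose
$w(M,z)>0$, and regard the two marked half-edges at $x$ and $y$ as belonging
to $\gamma(M)$. Then $\gamma(M)$ has at most two half-edges at $z$. If
$l=\deg z\ge100$, there are $(l-2)/2\ge26\lfloor l/100\rfloor$ consecutive
other half-edges, so we may choose the starting corner such that no trimming
moves a half-edge of $\gamma(M)$. For any such trimming $d(M')=d(M)$.
Contracting the new edges turns $\gamma(M')$ into a geodesic of $M$, so
$\gamma(M')$ visits a part of $z$. Lemma~\ref{lem:trim} applies again, and
$\E S_2\le C$.
\end{proof}

Theorem~\ref{thm:uniform} needs a tail bound, which we obtain by following
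the interpolation with a different test function.

\begin{lemma} \label{lem:local}
Let $O$ be an orbit all of whose members have $\Delta(\mu)\le\Delta$. Then
$|O|\le2\Delta$, and the values of $d$ on $O$ differ by at most $\Delta/2$.

Moreover, if $\mu\in\Omega$ contains $B$ and $\Delta(\mu)\le\Delta$, then at
most $6\Delta(d(\mu)+1)$ free sides $s$ satisfy $d(\Phi_s\mu)>d(\mu)$.
\end{lemma}

\begin{proof}
Let $\mu=W^t$ and $\mu'=W^{t'}$ lie in one orbit. On sides with the parity of
$t$, the permutations $\rho W$ and $\rho\mu$ differ by the transposition
$(t\ p)$. So the set $Z$ of Lemma~\ref{lem:orbit} lies in the union of the
nodes of $t$ and $p$ in $\mu$. This gives $|O|\le2\Delta$.

The gluings $\mu$ and $\mu'$ agree outside the set
$Y=\{s,p,t,Wt,t',Wt'\}$, which consists of the seams of $s$, $p$ and $t'$ in
$\mu$. The first two of these seams have a common endpoint, and by the last
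paragraph the third has a common endpoint with one of them. So they form a
connected bipartite graph with at most three edges. Hence any two of their
even endpoints lie on a common face, and the set $K$ of these endpoints has
diameter at most $\Delta/2$ in the map. By symmetry the same is true of the
set $K'$ of vertices of $\mu'$ that meet $Y$.

All other vertices are the same in the two maps. Thus identifying $K$ to a
point in the first graph and $K'$ to a point in the second gives the same
graph. Each identification lowers $d$ by an amount between 0 and $\Delta/2$,
which proves the second claim.

If $\gamma(\mu)$ avoids $K$, it is also a path in $\mu'$, and
$d(\mu')\le d(\mu)$. When $\mu'=\Phi_s\mu$ we have $Wt'=\nu^{-1}t$, so $Y$
consists of the seams of $s$, $\nu^{-1}s$ and $\nu^{-1}\mu s$. Each of these
three sides determines $s$, and at most $2\Delta(d(\mu)+1)$ sides belong to
seams with an endpoint on $\gamma(\mu)$. This proves the last claim.
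\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Fix an integer $1\le L\le n$ and let $f=\min(d,L)$. By
Corollary~\ref{cor:degree} we may choose $\Delta=C\log n$ with
$\P(\Delta(M_n)>\Delta)\le n^{-A-6}$. Put
\[
\lambda=\frac1{\Delta^2\sqrt{L\log n}} , \qquad
H(u)=\frac1{1+n^{A+4}e^{-\lambda u}} .
\]
Then $0<H<1$, $|H''|\le\lambda^2H$, and $\log H$ is $\lambda$-Lipschitz. Let
$h_j=\E H(f(\mu_j)-f(\mu))$, so that $h_0\le n^{-A-4}$. By (\ref{eq:law}),
with $F=f\circ T_B$,
\[
h_{j+1}-h_j=\frac1{|X_j|}\sum_O\ \sum_{\mu\in O}
\Big[H\big(F(\Phi_s\mu)-f(\mu)\big)-H\big(F(\mu)-f(\mu)\big)\Big] .
\]

Call an orbit good if $\Delta(\mu)\le\Delta$ and $\Delta(T_B\mu)\le\Delta$
for all of its members. Every orbit has at most $2n$ members, so the orbits
that are not good contribute at most $4n\cdot n^{-A-6}$.

Let $O$ be good. The inner sum vanishes if $f(\mu)$ is replaced by a
constant, because $\Phi_s$ permutes $O$. So we may assume that $f$ is not
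constant on $O$, and choose $\eta\in O$ with $f(\Phi_s\eta)>f(\eta)$.
Subtract the vanishing sum in which $f(\mu)$ is replaced by $f(\eta)$. Each
term then becomes a mixed second difference of $H$. By
Lemmas~\ref{lem:symmetry} and \ref{lem:local}, both $f$ and $F$ vary by at
most $\Delta/2$ on $O$, so all arguments of $H$ lie in an interval of length
$\Delta\le1/\lambda$. The inner sum is therefore at most
\[
2\Delta\cdot(\Delta/2)^2\cdot e\lambda^2H\big(F(\eta)-f(\eta)\big) .
\]
For given $\eta$ and $B$, the inequality $f(\Phi_s\eta)>f(\eta)$ forces
$d(\eta)<L$. By Lemma~\ref{lem:local} it holds for at most $6\Delta L$ of the
$2(N-j)$ free sides. Altogether
\[
h_{j+1}\le\Big(1+\frac{C\lambda^2\Delta^4L}{N-j}\Big)h_j+4n^{-A-5} .
\]
Since $\lambda^2\Delta^4L=1/\log n$, the product of the factors over $j<N$ is
bounded, and $h_N\le Cn^{-A-4}$.

We have $H(u)\ge1/2$ for $u\ge(A+4)\lambda^{-1}\log n$. The same argument
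applies with $H(-u)$ in place of $H(u)$. Thus
\[
\P\Big(|\min(d,L)-\min(d^*,L)|\ge C\sqrt L\,\log^{7/2}n\Big)\le Cn^{-A-4} .
\]
The marks form a uniform pair of oriented edges, so we may take a union bound
over fewer than $4n^2$ pairs and over the $n$ values of $L$. Choosing
$L=\max(d,d^*)$ gives the theorem. The cases not covered are $d=d^*=0$, and
two orientations of a single edge, where $d,d^*\le1$. Both are trivial.
\end{proof}


\section{Resistances} \label{sec:res}

For a function $h$ on the vertices of $M$, let $\En(h)$ be the sum of its
squared differences along all edges. Let $\En_z(h)$ be the same sum along the
boundary walk of a face $z$, so that $\sum_z\En_z=2\En$. Let $u$ be the
potential of the unit current from $x$ to $y$. It is characterized, up to a
constant, by $\En(u,h)=h(x)-h(y)$ for all $h$, and $\En(u)=R(M)$. When $x=y$,
all ratios with denominator $R$ are read as 0.

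\begin{lemma} \label{lem:energy}
$\displaystyle \E\sum_z(\deg z)^3\,\frac{\En_z(u)}{R(M_n)}\le C$.
\end{lemma}

\begin{proof}
Let $M'$ be a trimming of the face $z$, and $u'$ the unit current potential
in $M'$. Let $Q(h)$ be the sum of the squared differences of $h$ along the
new edges, and keep $\En$ and $\En_z$ for the forms of $M$. By
Cauchy--Schwarz, $Q\le26\,\En_z\le52\,\En$. Comparing the equations for $u$
and $u'$ gives $\En(u-u',h)=Q(u',h)$ for all $h$. With $h=u-u'$ this yields
$\En(u-u')\le52\,Q(u')$. Hence
\[
\En_z(u)\le2\,\En_z(u')+4\,\En(u-u')\le104\big(\En_z(u')+2Q(u')\big) .
\]
The last bracket is the sum of $\En_{z'}(u')$ over the parts $z'$ of $z$.
Since $R(M')\le R(M)$, Lemma~\ref{lem:trim} applies with
$w=\En_z(u)/(208R)$ and $w'=\En_z(u)/(2R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $f=\sqrt R$. Let $e$ be a regular edge of a map $M^+\in\M_{n+1}$, with
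ends $v$ and $v'$. Put $M=M^+\setminus e$, and let $z$ be the face of $M$
that contains $e$. Identifying $v$ with $v'$ lowers the resistance by
\[
R(M)-R(M^+/e)=\frac{(u(v)-u(v'))^2}{R_M(v,v')} \le |u(v)-u(v')| .
\]
For the inequality, note that by reciprocity $u(v)-u(v')$ is the voltage
between $x$ and $y$ when a unit current flows from $v$ to $v'$. By the
maximum principle its absolute value is at most $R_M(v,v')$. It follows that
\[
\big(D_ef(M^+)\big)^2\le\frac{(u(v)-u(v'))^2}{R(M)}
   \le\deg z\cdot\frac{\En_z(u)}{R(M)} .
\]
An edge can be added inside $z$ in at most $(\deg z)^2$ ways. So by
(\ref{eq:ratio}) and Lemma~\ref{lem:energy} the right side of
Theorem~\ref{thm:main} is bounded, which proves the first claim.

For $g=0$, the map $M_n$ seen from its first mark converges locally to the
uniform infinite planar map, which is a.s.\ recurrent (\cite{GN}; see the
case $q=1$ of \cite{Chen}). The second mark is uniform, so it lies outside
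any fixed ball around $x$ with probability tending to 1. Thus $R\to\infty$ in
probability, and the first claim gives $R/R^*\to1$.
\end{proof}


\section{The Random-Cluster Model} \label{sec:FK}

We use three standard properties of the measure $\phi=\phi_{M,\beta}$ for
$q\ge1$ (see \cite{Gri}). Conditioning an edge $e$ to be closed or open gives
the measure of $M\setminus e$ or $M/e$. Increasing events are positively
correlated. For $\beta\in I$, the conditional probability that an edge is
open, given all the others, lies in $[c,1-c]$.

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Let $M=M_{n+1}$ and $b=b_\beta$. For a regular edge $e$, positive correlation
gives $b(M/e)\le b(M)\le b(M\setminus e)$. If all the other edges of a face
$z$ at $e$ are open, then the state of $e$ is independent of the rest and
does not affect connections. Therefore
\[
\phi(x\leftrightarrow y\mid e\text{ closed})\ge
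c^{\deg z}\,\phi(x\leftrightarrow y\mid e\text{ open}) ,
\]
so $0\le D_eb\le C\Delta(M)$. Conditioning on $x\leftrightarrow y$ multiplies
the odds that $e$ is open by $\exp(D_eb)$. Hence
\[
-\frac{\partial b(M)}{\partial\beta}
=\sum_e\big(\phi(e\text{ open}\mid x\leftrightarrow y)-\phi(e\text{ open})\big)
\ge c\sum_{e\text{ regular}}\min(D_eb,1) ,
\]
where we dropped the nonnegative terms of the other edges. For
$f=\sqrt{1+b}$ we obtain
\[
\sum_{e\text{ regular}}(D_ef)^2\le\sum_{e\text{ regular}}\frac{(D_eb)^2}{1+b(M)}
\le-C\Delta(M)\,\frac{\partial}{\partial\beta}\log(1+b(M)) .
\]
All edges are open with probability at least $c^{n+1}$, so $b\le Cn$ on $I$.
The integral over $I$ of the right side is thus at most $C\Delta(M)\log n$,
and $\E\Delta(M)\le C\log n$ by Corollary~\ref{cor:degree}. Since
$|f-\sqrt b|\le1$, Theorem~\ref{thm:main} gives the result.
\end{proof}


\end{document}
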